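\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{On weakly quasi-complete local rings and their completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

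\begin{abstract}
Anderson's problem asks for a weakly quasi-complete Noetherian local ring that is not quasi-complete, and two examples were given in 2026. We determine all completions of such rings. A complete local ring $T$ occurs if and only if it has a minimal prime $P$ such that $T_P$ is Gorenstein and either $\dim T/P\ge2$, or $\dim T/P=1$ and $PT_P$ is not principal. Whenever $T$ occurs, it is the completion of an excellent example. No restriction is placed on the characteristic or the residue field. The method also characterizes the completions of excellent local domains in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper classifies the completions of the rings that solve Anderson's problem, which is Problem~8a in the list of Cahen, Fontana, Frisch and Glaz~\cite{CFFG}. Chevalley's lemma on descending chains of ideals holds in every complete local ring. Anderson~\cite{Anderson} asked whether, in an arbitrary Noetherian local ring, its weak form implies its strong form. Jiang, Li, Sun, Wang, Xiao and Yu~\cite[Theorem~3.3]{JLSWXY} showed that it does not. Their example, found by the Rethlas system using a theorem of Jensen~\cite{Jensen}, is a UFD with completion $\mathbf C[[x,y,z]]/(x^2-yz)$. The companion paper~\cite{Ju} records a second example, Nagata's ring $k^p[[X,Y]][k]$ with $k=\mathbf F_p(u_1,u_2,\dots)$. Both examples are two-dimensional domains.

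Problem~\ref{prob:criterion} asks for a description of both classes of rings. For domains, weak quasi-completeness was characterized by Farley~\cite{Farley}, and in dimension one by Anderson~\cite{Anderson}. Theorem~\ref{thm:criterion} gives criteria for both properties for all Noetherian local rings. It produces explicit excellent solutions to Anderson's problem: the one-dimensional ring $\mathbf Z_{(p)}[x,y]/(x^2,y^2)$, and a regular local ring essentially of finite type over $\mathbf Z_p$.

Problem~\ref{prob:completion} asks which complete local rings $T$ can take the place of $\mathbf C[[x,y,z]]/(x^2-yz)$. Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition, and shows that requiring excellence does not change it. For instance, a reduced $T$ occurs if and only if $\dim T\ge2$. On the other hand, $k[[s,t,x,y]]/(x,y)^2$ does not occur.

Question~\ref{q:excellent} concerns completions of excellent domains, which Loepp~\cite{Loepp} characterized in characteristic zero. The construction needed for Theorem~\ref{thm:main} gives the answer in characteristic $p$ as well (Theorem~\ref{thm:excellent}). To our knowledge this case is new.

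The strategy of building a subring of $T$ by transfinitely adjoining generic elements of cosets is due to Heitmann~\cite{Heitmann93,Heitmann94}. It was used to prescribe generic formal fibers and to make proper quotients complete by Loepp and Rotthaus~\cite{LR} and by Charters and Loepp~\cite{CL}. Chatlos, Simanek, Watson and Wu~\cite{CSWW} used it to prescribe the formal fiber over a principal prime. These papers construct domains, and Charters and Loepp point out that their proof of excellence fails in characteristic $p$. We work inside a localization of $T$ and then take a pullback, which accommodates nilpotents and arbitrary associated primes. The main new ingredient in characteristic $p$ is Lemma~\ref{lem:generic}, which supplies elements whose Frobenius components are generic at every level.

\section{Statements of resolved problems}

All rings are commutative. The first two problems below are our formulations of what remains of Anderson's problem after \cite{JLSWXY}.

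\subsection{Problems on quasi-completeness}

\begin{problem}\label{prob:criterion}
A Noetherian local ring $(A,\m)$ is \emph{quasi-complete} if, given ideals $I_1\supseteq I_2\supseteq\cdots$ and $j\ge1$, some $I_s$ is contained in $\bigcap_nI_n+\m^j$. It is \emph{weakly quasi-complete} if this holds whenever $\bigcap_nI_n=0$. Describe the rings with each property.
\end{problem}

\begin{problem}\label{prob:completion}
Which complete Noetherian local rings are completions of weakly quasi-complete rings that are not quasi-complete? Which are completions of excellent rings of this kind?
\end{problem}

\subsection{A question on excellent domains}

\begin{question}\label{q:excellent}
By \cite{Loepp}, a complete Noetherian local ring containing $\mathbf Z$ is the completion of an excellent local domain if and only if it is reduced and equidimensional and no nonzero integer is a zero divisor in it. What is the answer in prime characteristic?
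\end{question}

\section{Proofs}

We write $\kappa(\p)$ for the residue field at a prime $\p$, and $\Omega_R$ for the module of absolute differentials of $R$. Complete local rings are always Noetherian. We use the following standard facts.

\begin{enumerate}[(i)]
\item A field extension $E/F$ is separable if and only if $\Omega_F\otimes_FE\to\Omega_E$ is injective. In characteristic $p$, an element $u\in E$ lies in $FE^p$ if and only if $du$ lies in the image of this map \cite[\S26]{Matsumura}.
\item A ring extension $R\subseteq S$ is faithfully flat if and only if $S/R$ is a flat $R$-module \cite[Ch.~I, \S3]{Bourbaki}.
\item A Noetherian local ring is excellent if and only if it is universally catenary and its formal fibers are geometrically regular \cite[7.8.3]{EGA}. A Noetherian local domain is universally catenary if and only if its completion is equidimensional \cite[Theorems~31.6 and~31.7]{Matsumura}.
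\end{enumerate}

\subsection{Solution to Problem~\ref{prob:criterion}}

Let $(A,\m)$ be a Noetherian local ring. Its formal fiber ring at a prime $\p$ is $\Phi(\p):=\widehat A\otimes_A\kappa(\p)$. It contains the completion of $A/\p$. By definition, $A$ is quasi-complete if and only if all its quotients are weakly quasi-complete. We start with a standard reformulation (cf.\ \cite{Anderson,Farley}).

\begin{lemma}\label{lem:meet}
$A$ is weakly quasi-complete if and only if $J\cap A\ne0$ for every nonzero ideal $J$ of $\widehat A$.
\end{lemma}

\begin{proof}
Suppose $J\neq0$ and $J\cap A=0$. The ideals $I_n=(J+\m^n\widehat A)\cap A$ have zero intersection, and $I_n\widehat A=J+\m^n\widehat A$. If $J\not\subseteq\m^j\widehat A$, then no $I_n$ lies in $\m^j$.

Conversely, assume the condition, and let $(I_n)$ be a descending chain with zero intersection. Then $J=\bigcap_n I_n\widehat A$ meets $A$ in zero, so $J=0$. Chevalley's lemma in $\widehat A$ shows that each $\m^j$ contains some $I_s$.
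\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be a Noetherian local ring.
\begin{enumerate}[\rm(1)]
\item $A$ is weakly quasi-complete if and only if, for every $\p\in\Ass A$ with $A/\p$ not complete, $\Phi(\p)$ is a field and the socle of $A_\p$ is one-dimensional.
\item $A$ is quasi-complete if and only if, for every prime $\p$ with $A/\p$ not complete, $\Phi(\p)$ is a field and $\p A_\p$ is principal.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: necessity in \textup{(1)}.}
For an ideal $N$ of $A$ we have $\widehat N\cap A=N$. By Lemma~\ref{lem:meet}, every nonzero $\widehat A$-submodule of $\widehat N$ therefore meets $N$ nontrivially. Let $\p\in\Ass A$ and $D=A/\p$. Taking $N\cong D$ shows that every nonzero ideal of $\widehat D$ meets $D$ nontrivially. Hence $\Phi(\p)$ is a field and $\widehat D$ is a domain.

If the socle of $A_\p$ has dimension at least two, then $(0:_A\p)$ contains an ideal $N\cong D^2$. For each $\tau\in\widehat D$ there is then a nonzero $c\in\widehat D$ with $(c,c\tau)\in D^2$. Since $c\widehat D\cap D=cD$, we get $\tau\in D$. So $D$ is complete.

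\step{Step 2: sufficiency in \textup{(1)}.}
Let $J$ be a nonzero ideal of $\widehat A$, and choose $z\in J$ whose annihilator is a prime $\PP$. By flatness, $\p=\PP\cap A$ is associated to $A$, and $z\in\widehat N$ for $N=(0:_A\p)$. If $A/\p$ is complete, then $\widehat N=N$ and $z\in A$. Otherwise
\[
\widehat N\otimes_AA_\p=N_\p\otimes_{\kappa(\p)}\Phi(\p)
\]
is a one-dimensional vector space over the field $\Phi(\p)$, and $z$ spans it. Choose $n\in N$ with annihilator $\p$. Then $sn\in z\widehat A$ for some $s\in A\setminus\p$, so $0\ne sn\in J\cap A$.

\step{Step 3: proof of \textup{(2)}.}
If $\p A_\p$ is principal, every quotient of $A_\p$ has socle of dimension at most one. So the condition in (2) implies the condition in (1) for every quotient of $A$. For the converse, apply (1) to $A/\p^2$. The socle of its localization at $\p$ contains $\p A_\p/\p^2A_\p$.
\end{proof}

\begin{example}
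Let $V$ be a discrete valuation ring (DVR) that is not complete, and let $A=V[x,y]/(x^2,y^2)$. The only associated prime is $\p=(x,y)$, and $\Phi(\p)=\Frac\widehat V$. The socle of $A_\p$ is spanned by $xy$, while $\p A_\p$ needs two generators. So $A$ is weakly quasi-complete but not quasi-complete. Its dimension is the least possible, since Artinian local rings are complete.
\end{example}

\begin{example}
The ring $A=\mathbf Z_p[x,y]_{(p,x,y)}/(p-xy-x^3-y^3)$ is excellent and regular of dimension two. If $\PP$ is a nonzero prime of $\widehat A$ not containing $p$, then $\widehat A/\PP$ is finite over $\mathbf Z_p$. Since $\Frac A$ is transcendental over $\mathbf Q_p$, we get $\PP\cap A\neq0$. Hence $\Phi(0)$ is a field, and $A$ is weakly quasi-complete. But $A/pA$ is the local ring of an irreducible cubic at a node, and its completion is not a domain. So $A$ is not quasi-complete.
\end{example}

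\subsection{Subrings with a prescribed completion}\label{subsec:construction}

This subsection contains the construction used for the two remaining problems. Let $(T,\m,k)$ be a complete local ring, and let $Q_1,\dots,Q_r$ ($r\geq1$) be pairwise incomparable nonmaximal primes. Put
\[
U=T\setminus\textstyle\bigcup_iQ_i,\qquad B=U^{-1}T,\qquad O=B_{\rm red},\qquad E_i=\kappa(Q_i).
\]
Let $\varphi\colon T\to B$ be the canonical map, and let $\overline T$ be the image of $T$ in $O$.

Fix $y\in\m\cap U$. Let $Y\subseteq T$ be the set of sums $\sum_{n\ge0}\sigma_ny^n$, where the $\sigma_n$ run through a set of representatives of $k$. These sums are distinct modulo each $Q_i$. It follows that
\[
\lambda:=|T|=|T/Q_i|=|Y|=|k|^{\aleph_0}>\aleph_0 .
\]
We call a set \emph{small} if its cardinality is less than $\lambda$.

A \emph{frame} consists of a countable Artinian local subring $(\Lambda,\n,k_0)$ of $B$ and an element $g\in O$ satisfying the following conditions.
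\begin{enumerate}[(F1)]
\item $B$ is flat over $\Lambda$, and $\n B$ is the nilradical of $B$. In particular $k_0\subseteq O$.
\item $gO$ is the Jacobson radical of $O$. Either $g=0$, so that $O=\prod_iE_i$, or $g\neq0$ and $O$ is a principal ideal domain.
\item If $\operatorname{char}k_0=p>0$ and $[k:k^p]<\infty$, then $k_0\cap\overline T$ contains a $p$-basis $b=(b_1,\dots,b_\delta)$ of $O$. This means that the monomials $b^\alpha$ with $0\le\alpha_j<p$ form a basis of $O$ over $O^p$.
\end{enumerate}
Given a frame, a ring $V$ with $\Lambda\subseteq V\subseteq B$ is \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item $V\cap\n B=\n V$, so that $\overline V:=V/\n V$ is a subring of $O$;
\item $g\in\overline V$, and $\overline V$ is local with maximal ideal $g\overline V$;
\item for each prime $\PP$ of $O$, the field $\kappa(\PP)$ is separable over $\kappa(\PP\cap\overline V)$.
\end{enumerate}
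Each of these conditions passes to unions of chains. Under (A1) and (A2), $V$ is local and $\overline V$ is a field or a DVR. We write $\m_V$ for the maximal ideal of $V$ and $F_V$ for its residue field, which embeds in every $E_i$.

An admissible inclusion $V\subseteq B$ is faithfully flat. Indeed, $O$ is flat over $\overline V$. The first map in
\[
\n\otimes_\Lambda B\to\n V\otimes_VB\to B
\]
is surjective and the composite is injective, so $\operatorname{Tor}_1^V(\overline V,B)=0$. The local flatness criterion for a nilpotent ideal \cite[Theorem~22.3]{Matsumura} now applies, and $\m_VB\ne B$.

\begin{proposition}\label{prop:construction}
Suppose that a frame has a countable admissible ring $V_0$. Then $T$ is the completion of a Noetherian local subring $A$ with geometrically regular formal fibers and with the following properties.
\begin{enumerate}[\rm(1)]
\item Every ideal of $T$ that meets $U$ meets $U\cap A$. If a prime $\p$ of $A$ meets $U$, then $A/\p$ is complete.
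\item The primes of $A$ disjoint from $U$ are two primes $\p_0\subseteq\p_1$, which coincide if and only if $g=0$. The prime $\p_0$ is the preimage of $\n B$, and $\p_0B=\n B$.
\item $\Phi(\p_0)$ is the total quotient ring of $O$, and $\Phi(\p_1)=\prod_iE_i$.
\item $A/\p_1$ is not complete.
\end{enumerate}
\end{proposition}

The proof needs three lemmas. In them, $p$-th powers of tuples are taken coordinatewise.

\begin{lemma}\label{lem:lift}
Suppose $\operatorname{char}k_0=p>0$. Let $z_0,z_1,\dots$ be finite tuples in $O$ satisfying $z_e=\Psi_e(z_{e+1}^p)$, where $\Psi_e$ is a tuple of polynomials over $\Lambda$. Then the $z_e$ lift to tuples in $B$ satisfying the same equations.
\end{lemma}

\begin{proof}
Since $p\in\n$, a congruence $x\equiv x'\pmod{\n^jB}$ with $j\ge1$ implies $x^p\equiv x'^p\pmod{\n^{j+1}B}$. Take $m$ with $\n^m=0$, lift $z_{e+m}$ arbitrarily, and use the equations to compute a lift of $z_e$. The result is independent of $m$ and of the chosen lift. These lifts therefore satisfy the equations.
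\end{proof}

In the situation of (F3), put $I_e=\{0,\dots,p^e-1\}^\delta$. Every $x\in O$ has a unique expansion
\[
x=\sum_{\alpha\in I_e}b^\alpha x_{e,\alpha}^{p^e},\qquad x_{e,\alpha}\in O .
\]
The map $\pi_e\colon x\mapsto(x_{e,\alpha})_{\alpha\in I_e}$ is additive, and $\pi_e(xz^{p^e})=z\pi_e(x)$.

\begin{lemma}\label{lem:generic}
In the situation of \textup{(F3)}, let $H_i\subseteq E_i$ be small subfields. There is $t\in\overline T$ such that, for all $e\geq0$ and all $i$, the coordinates of $\pi_e(t)$ in $E_i$ are algebraically independent over $H_i$.
\end{lemma}

\begin{proof}
Choose a coefficient field $k\subseteq\overline T$. Put $N_n=p^{n^2}$, and choose a sequence $(\beta_n)_{n\ge1}$ in $\mathbf N^\delta$ that takes every value infinitely often. For $\sigma\in k^{\mathbf N}$ and $z\in\m\overline T$ define
\[
s(\sigma)=\sum_{n\ge0}(\sigma_ny)^{p^n},\qquad
\Theta(z)=\sum_{n\ge1}b^{\beta_n}z^{N_n}.
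\]
The map $s$ is injective modulo each $Q_i$, and $\Theta$ is additive. We will take $t=\Theta(s(\sigma))$ for a suitable $\sigma$.

\step{Step 1: a formula for the components.}
Fix $e$ and a segment $h=(\sigma_0,\dots,\sigma_{e-1})$. If $\sigma$ extends $h$, then $s(\sigma)=s_h+z^{p^e}$, where $s_h$ depends only on $h$ and $z=s(\sigma_e,\sigma_{e+1},\dots)$. Grouping the terms of $\Theta(z^{p^e})$ gives
\begin{equation}\label{eq:components}
\pi_e\bigl(\Theta(s(\sigma))\bigr)=\pi_e(\Theta(s_h))+G(z),
\end{equation}
where $G=(G_\alpha)_{\alpha\in I_e}$ and
\[
G_\alpha(Z)=\sum_{n:\ \beta_n\equiv\alpha\ (\mathrm{mod}\ p^e)}b^{(\beta_n-\alpha)/p^e}Z^{N_n}\in\overline T[[Z]].
\]
Each $G_\alpha$ has infinitely many terms. Their coefficients lie in $k_0^\times$, so they are nonzero in $E_i$.

\step{Step 2: the $G_\alpha$ are algebraically independent over $E_i$.}
This is Liouville's gap argument. Let $f$ be a nonzero polynomial over $E_i$ of degree at most $\Delta$, where $\Delta\geq1$. Choose $n_0$ so that $N_{n+1}>2\Delta N_n$ for $n\ge n_0$. In each $G_\alpha$, replace $Z^{N_n}$ by a new variable $Z_n$ for all $n>n_0$. Then $f(G)$ becomes a formal linear combination of monomials
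\[
Z^j\prod_{n>n_0} Z_n^{j_n},\qquad j\le\Delta N_{n_0},\quad \sum_n j_n\le\Delta.
\]
This combination is nonzero, because each $G_\alpha$ involves a variable $Z_n$ that occurs in no other coordinate. By the choice of $n_0$, distinct monomials of this form have distinct values of $j+\sum j_nN_n$. Hence $f(G)\ne0$.

\step{Step 3: few extensions of $h$ are bad.}
Let $f$ be a nonzero polynomial over $H_i$. By Step~2, the series $f(\pi_e(\Theta(s_h))+G(Z))$ is nonzero. After multiplication by a nonzero constant it lies in $(T/Q_i)[[Z]]$. Such a series has finitely many zeros in the maximal ideal of $T/Q_i$: embed $T/Q_i$ by a local homomorphism in a complete DVR, and apply Weierstrass preparation.

Let $\mathcal B_h$ be the set of extensions $\sigma$ of $h$ for which the coordinates of \eqref{eq:components} are algebraically dependent over $H_i$ for some $i$. The image of $z$ in $T/Q_i$ determines the extension $\sigma$. Therefore
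\[
|\mathcal B_h|\le\mu:=\max(\aleph_0,|H_1|,\dots,|H_r|)<\lambda .
\]

\step{Step 4: choice of $\sigma$.}
We need $\sigma$ outside every $\mathcal B_h$. If $|k|\le\mu$, there are at most $\mu$ finite segments $h$, so $\bigcup_h\mathcal B_h$ is small and does not exhaust $k^{\mathbf N}$. If $|k|>\mu$, choose $\sigma_0,\sigma_1,\dots$ in turn, taking $\sigma_e$ different from the entry with index $e$ of every member of $\mathcal B_{(\sigma_0,\dots,\sigma_{e-1})}$.
\end{proof}

Now fix $V_0$ as in Proposition~\ref{prop:construction}, and fix $\tau\in E_1$ transcendental over the countable field $F_{V_0}$. Call an admissible ring $V$ \emph{good} if it is small and $\tau$ is transcendental over $F_V$.

\begin{lemma}\label{lem:adjoin}
Let $V$ be good, $w\in B$ and $a\in U$. There is a good ring $V'\supseteq V$ that meets $w+\varphi(aT)$ and satisfies $|V'|\le|V|+\aleph_0$.
\end{lemma}

\begin{proof}
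Let $H_1$ be the algebraic closure of $F_V(\tau)$ in $E_1$. For $i>1$ let $H_i$ be the algebraic closure of $F_V$ in $E_i$. These fields are small.

Suppose that a finite tuple $u$ in $B$ is algebraically independent over $H_i$ in every $E_i$. Then $X\mapsto u$ defines a homomorphism $V[X]_{\m_VV[X]}\to B$. Modulo $\n$, its source is a field if $g=0$, and a DVR with uniformizer $g$ otherwise. In either case it injects into $O$. So the image $V(u)$ satisfies (A1) and (A2). Its residue field is $F_V(u)$, over which $\tau$ remains transcendental.

In Steps 1--3 we prove the weaker assertion that $\overline{V'}$ meets $\bar w+a\overline T$, where $\bar w$ is the image of $w$ in $O$. Step~4 removes the nilpotent error.

\step{Step 1: $\operatorname{char}k_0=0$.}
The map $t\mapsto\bar w+at$ is injective from $Y$ to each $E_i$. Choose $t\in Y$ whose image lies in no $H_i$, and take $V'=V(w+\varphi(at))$. Condition (A3) is automatic.

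\step{Step 2: $\operatorname{char}k_0=p$ and $[k:k^p]=\infty$.}
Let $\PP$ be one of the finitely many primes of $O$, and put $E=\kappa(\PP)$. We claim that $[E:E^p]\ge\lambda$. The field $E$ is finite over the fraction field of a ring $S=k[[x_1,\dots,x_d]]$ with $d\ge1$, and finite extensions do not change this degree. Choose $c_0,c_1,\ldots\in k$ linearly independent over $k^p$. It suffices to show that the $\lambda$ series $\sum_nc_nz^{pn}$, for $z$ in the maximal ideal of $S$, are linearly independent over $S^p$. Take a finite relation
\[
\sum_jv_j^p\sum_nc_nz_j^{pn}=0
\]
with distinct $z_j$. Apply coefficientwise a $k^p$-linear functional $k\to k^p$ that sends $c_m$ to $1$ and the other $c_n$ to $0$. This gives $\sum_jv_j^pz_j^{pm}=0$ for every $m\geq0$. By the Vandermonde determinant all $v_j$ vanish, proving the claim.

Put $H=H_i$ if $\PP=Q_iO$, and $H=\Frac\overline V$ if $\PP$ is not maximal. The claim gives $HE^p\ne E$. The image of $aT$ spans $E$ over $E^p$. Its image in $E/HE^p$ is thus a nonzero torsion-free module over an infinite domain of $p$-th powers, and so is infinite. Consequently the set of $t\in T$ with $\bar w+at\in HE^p$ is empty or a coset of a subgroup of infinite index.

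A group is not a finite union of cosets of subgroups of infinite index \cite{Neumann}. So we may choose $u=w+\varphi(at)$ whose image avoids $HE^p$ for every $\PP$. It is transcendental over each $H_i$, and we take $V'=V(u)$. In each $\Omega_E$, the differential $du$ is outside the span of the differentials of $\kappa(\PP\cap\overline V)$. This gives (A3) for $V'$.

\step{Step 3: $\operatorname{char}k_0=p$ and $[k:k^p]<\infty$.}
For $t\in\overline T$ we have
\[
\pi_e(\bar w+at)=\pi_e(\bar w)+M_e\pi_e(t),
\]
where $M_e$ is the matrix with columns $\pi_e(ab^\alpha)$. This matrix is invertible over $O$, since $a$ is a unit there. Adjoin to each $H_i$ the countably many entries of all the $M_e$ and $\pi_e(\bar w)$, and apply Lemma~\ref{lem:generic}. We obtain $u=\bar w+at$ such that every tuple $\pi_e(u)$ is algebraically independent over every $H_i$. These tuples satisfy
\begin{equation}\label{eq:tower}
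u_{e,\alpha}=\sum_{\beta\in I_1}b^\beta u_{e+1,\alpha+p^e\beta}^p .
\end{equation}
Lift $b$ to $\Lambda$. By Lemma~\ref{lem:lift}, the tuples $\pi_e(u)$ lift to tuples $\tilde u_e$ in $B$ satisfying \eqref{eq:tower}. The rings $V(\tilde u_e)$ then form an increasing chain. Its union $V'$ satisfies (A1) and (A2), we have $u\in\overline{V'}$, and $\tau$ is transcendental over $F_{V'}$.

To check (A3), let $F\subseteq F'\subseteq E$ be the residue fields of $\overline V\subseteq\overline{V'}\subseteq O$ at a prime $\PP$. By \eqref{eq:tower} we have $F'=FF'^p$. So the first map in
\[
\Omega_F\otimes_F E\to\Omega_{F'}\otimes_{F'} E\to\Omega_E
\]
is surjective. The composite is injective, hence so is the second map.

\step{Step 4: removing the nilpotent error.}
We show by induction on $j$ that there are a good enlargement $V_j$ of $V$, within the required cardinality bound, and an element $t_j\in T$ such that
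\[
w+\varphi(at_j)\in V_j+\n^jB.
\]
The case $j=0$ is trivial. Given $V_j$ and $t_j$, write $w+\varphi(at_j)=v+\sum_m\ell_mw_m$ with $v\in V_j$, $\ell_m\in\n^j$ and $w_m\in B$. Choose $c\in U$ and $\ell'_m\in T$ with $\varphi(c)\ell_m=\varphi(\ell'_m)$. Applying Steps 1--3 finitely many times, we find $V_{j+1}\supseteq V_j$ and $t'_m\in T$ such that
\[
w_m+\varphi(act'_m)\in V_{j+1}+\n B\quad\text{for all }m.
\]
Then $t_{j+1}=t_j+\sum_m\ell'_mt'_m$ completes the induction. Finally take $j$ with $\n^j=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Enumerate $B\times U$ by the ordinals $\gamma<\lambda$. Starting from $V_0$, apply Lemma~\ref{lem:adjoin} to each pair in turn, taking unions at limit ordinals. The ring at stage $\gamma$ has cardinality at most $|\gamma|+\aleph_0$, so it is good. The union $W$ of all these rings is admissible, $\tau$ is transcendental over $F_W$, and
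\begin{equation}\label{eq:dense}
B=W+\varphi(aT)\qquad\text{for every }a\in U .
\end{equation}
Put $A=\varphi^{-1}(W)$ and $U_0=U\cap A$.

\step{Step 1: $A$ is Noetherian with completion $T$.}
By \eqref{eq:dense}, $T=A+aT$ for every $a\in U$. In particular $a\in A+ayT$, so a unit multiple of $a$ lies in $U_0$. This proves the first assertion of (1) and shows that $B=U_0^{-1}T$.

An element of $W$ that is a unit in $B$ is a unit in $W$. Hence $A$ is local with maximal ideal $\m_A=\m\cap A$. By \eqref{eq:dense} there is an exact sequence of $A$-modules
\[
0\to A\to T\to B/W\to0 ,
\]
and localizing it gives $U_0^{-1}A=W$. The module $B/W$ is flat over $W$, and therefore over $A$. It follows that $T$ is faithfully flat over $A$, so $A$ is Noetherian.

The map $A\to T/J$ is surjective for every ideal $J$ that meets $U$, and in particular for $J=\m^n$. Thus $\m=\m_AT+\m^2$, and $\m_AT=\m$ by Nakayama's lemma. All the maps $A/\m_A^n\to T/\m^n$ are now bijective, so $\widehat A=T$.

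\step{Step 2: the formal fibers.}
If $\p$ meets $U$, then $A/\p\to T/\p T$ is bijective. So $A/\p$ is complete and $\Phi(\p)=\kappa(\p)$.

The remaining primes of $A$ correspond to the primes $\n W\subseteq\m_W$ of $W$. Call them $\p_0\subseteq\p_1$. This proves (2). For these primes $\Phi(\p)=B\otimes_W\kappa(\p)$, which gives (3). Both fibers are finite products of separable field extensions by (A3), so they are geometrically regular. Finally, $\tau\notin F_W$ shows that $\Phi(\p_1)\neq\kappa(\p_1)$, which proves (4).
\end{proof}

\subsection{Solution to Problem~\ref{prob:completion}}

Recall that an Artinian local ring is Gorenstein if and only if its socle is one-dimensional.

\begin{theorem}\label{thm:main}
For a complete local ring $T$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $T$ is the completion of a weakly quasi-complete ring that is not quasi-complete.
\item $T$ is the completion of an excellent weakly quasi-complete ring that is not quasi-complete.
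\item $T$ has a minimal prime $P$ such that $T_P$ is Gorenstein and either $\dim T/P\ge2$, or $\dim T/P=1$ and $PT_P$ is not principal.
\end{enumerate}
Moreover, $T$ is the completion of a noncomplete weakly quasi-complete ring if and only if $T_P$ is Gorenstein for some minimal prime $P$ with $\dim T/P\ge1$. It is the completion of a noncomplete quasi-complete ring if and only if $PT_P$ is principal for some minimal prime $P$ with $\dim T/P\ge1$. In both cases the ring can be chosen excellent.
\end{theorem}

\begin{proof}
\emph{Step 1: necessity.}
Let $A$ be weakly quasi-complete with completion $T$. Suppose that $A/\q$ is not complete for some prime $\q$. Such a prime exists whenever $A$ is not complete, since $A$ has a finite filtration by quotients modulo primes. Choose a minimal prime $\p\subseteq\q$. Then $A/\p$ is not complete.

By Theorem~\ref{thm:criterion}, $\Phi(\p)$ is a field and $A_\p$ is Gorenstein. Hence $P=\p T$ is a minimal prime of $T$, and $\dim T/P=\dim A/\p\ge1$. The map $A_\p\to T_P$ is flat with $\p T_P=PT_P$, so the two rings have the same socle dimension and the same embedding dimension. Thus $T_P$ is Gorenstein, and $PT_P$ is principal if $A$ is quasi-complete.

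If $A$ is not quasi-complete, take for $\q$ a prime violating Theorem~\ref{thm:criterion}(2). It is not maximal. If $\q\ne\p$, then $\dim T/P\ge2$. If $\q=\p$, then $PT_P$ is not principal. This proves (a)$\Rightarrow$(c) and the necessity of the conditions in the last assertions. The implication (b)$\Rightarrow$(a) is trivial.

\smallskip
For sufficiency, fix a minimal prime $P$ such that $T_P$ is Gorenstein and $\dim T/P\ge1$. Put $D=T/P$ and $K=\Frac D$, and let $k$ be the residue field of $T$.

\step{Step 2: the ring $\Lambda$.}
We claim that every countable subset of $T_P$ lies in a countable Artinian local subring $(\Lambda,\n,k_0)$ such that $T_P$ is flat over $\Lambda$, $\n T_P=PT_P$, and $K/k_0$ is separable. Start with the subring generated by the given set and by generators of $P$. Then repeat the following operations countably many times.
\begin{itemize}
\item Adjoin the inverses of all its elements that are units of $T_P$.
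\item For each finite tuple of its elements, adjoin the coordinates of finitely many generators of the syzygy module of that tuple over $T_P$.
\item If $\operatorname{char}K=p$, then for each finite tuple $(a_j)$ whose residues are linearly dependent over $K^p$, adjoin elements $c_j$, not all in $PT_P$, with $\sum c_j^pa_j\in PT_P$.
\end{itemize}
The union $\Lambda$ is local, and $\Lambda\to T_P$ is faithfully flat by the equational criterion. So $\Lambda$ is Artinian. In characteristic $p$ the fields $k_0$ and $K^p$ are linearly disjoint over $k_0^p$, so $K/k_0$ is separable. This proves the claim.

If $\operatorname{char}K=p$ and $[k:k^p]<\infty$, then $D$ is finite over $D^p$. In that case we choose a $p$-basis $b$ of $K$ inside $D$, and always include a lift of $b$ in $\Lambda$.

\step{Step 3: a frame with one prime.}
Take $r=1$, $Q_1=P$ and $g=0$. Then $\Lambda$ defines a frame, and $V_0=\Lambda$ is admissible.

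\step{Step 4: two primes when $\dim D\ge2$.}
Choose $x_1,x_2\in T$ whose images generate an ideal $I$ of height two in $D$. If $\operatorname{char}K=p$, we may assume that $x_1x_2\notin K^p$. Indeed, $K$ is imperfect, so some element $v$ of the maximal ideal of $D$ is not in $K^p$, and if necessary we replace $x_2$ by $x_2(1+v)$. Include $x_1$ and $x_2$ in $\Lambda$.

We claim that all but countably many height-one primes $Q/P$ of $D$ satisfy the following conditions.
\begin{enumerate}[(G1)]
\item $Q$ contains no associated prime of $T$ other than $P$. Thus $T_Q\subseteq T_P$.
\item Each element of $\Lambda$ is a fraction whose denominator, fixed in advance, is outside $Q$.
\item $D_Q$ is a DVR. If $\operatorname{char}K=p$, then $\Omega_{k_0}\otimes\kappa(Q)\to\Omega_{D_Q}\otimes\kappa(Q)$ is injective.
\item If $b$ was chosen in Step~2, it is a $p$-basis of $D[1/f]$ for a fixed $f\notin Q/P$.
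\end{enumerate}
Each nonzero element of $D$ lies in only finitely many height-one primes. So it suffices to obtain these conditions by avoiding countably many nonzero elements. This is clear for (G1), (G2) and (G4), and the regular locus of $D$ is open because $D$ is excellent.

For the second part of (G3), it suffices by \cite[Tag~07E5]{Stacks} that $D_Q\otimes_{k_0}k'$ be regular for every finite extension $k'\subseteq k_0^{1/p}$ of $k_0$. There are countably many such fields. Write $k'=k_0(c_1^{1/p},\dots,c_m^{1/p})$ with the $c_j$ $p$-independent in $k_0$, hence in $K$. Choose $f\neq0$ with all $c_j\in D[1/f]$. Then
\[
D[1/f][Z_1,\dots,Z_m]/(Z_1^p-c_1,\dots,Z_m^p-c_m)
\]
is an excellent domain, finite over $D[1/f]$. It becomes regular after inverting one more nonzero element of $D$. This proves the claim.

Put $q=p$ if $\operatorname{char}K=p$, and $q=2$ if $\operatorname{char}K=0$. Let $z=x_1+x_2$. For $\sigma\in\{0,1\}^{\mathbf N}$ with $\sigma_0=\sigma_1=0$, define
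\[
g_\sigma=x_1x_2-\sum_{n\ge2}\sigma_nz^{q^n}\in D .
\]
The difference of two of these elements is a unit times a power of $z$. A prime containing both must contain $z$ and $x_1x_2$, hence $I$. Each height-one prime therefore contains at most one $g_\sigma$. Fix $\sigma$ such that every height-one prime containing $g_\sigma$ satisfies (G1)--(G4).

We have $g_\sigma\equiv x_1x_2\pmod{I^3}$. Successive approximation gives a factorization
\[
g_\sigma=g'g'',\qquad g'\equiv x_1,\quad g''\equiv x_2\pmod{I^2}.
\]
Explicitly, an error in $I^{n+1}$ with $n\ge2$ can be written as $x_1v''+x_2v'$ with $v',v''\in I^n$. Adding $v'$ and $v''$ to the respective factors moves the error into $I^{n+2}$. By Nakayama's lemma $(g',g'')=I$. So a minimal prime $Q_1/P$ of $g'$ and a minimal prime $Q_2/P$ of $g''$ are distinct primes of height one.

Use the notation of Section~\ref{subsec:construction} for $Q_1$ and $Q_2$. Then $\Lambda\subseteq B\subseteq T_P$, and $\n B=PB$ is the nilradical of $B$. The ring $O$ is a principal ideal domain with two maximal ideals. The surjections
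\[
(\n^j/\n^{j+1})\otimes_{k_0}O\to\n^jB/\n^{j+1}B
\]
have torsion-free source and become bijective over $K$, so they are bijective. Hence $B$ is flat over $\Lambda$ by \cite[Theorem~22.3]{Matsumura}. Conditions (F1) and (F3) hold, and any generator $g$ of the Jacobson radical of $O$ completes a frame. Such a $g$ is a nonzero nonunit of the domain $O$, so it is transcendental over $k_0$.

\step{Step 5: an admissible ring for the frame with two primes.}
If $\operatorname{char}K=0$, choose any such $g$ and a lift $\tilde g\in B$. The image of $\Lambda[X]_{(\n,X)}$ under $X\mapsto\tilde g$ is a countable admissible ring, since $k_0[X]_{(X)}$ injects into $O$.

Suppose $\operatorname{char}K=p$, and take $g=g_\sigma$. Then $dg=d(x_1x_2)$, which is nonzero in $\Omega_O\otimes E_i$ by (G3). So $g$ is a uniformizer at both primes, and it generates the Jacobson radical. Put $s_e=\sum_{n\ge e}\sigma_nz^{p^{n-e}}\in D$. Then
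\[
s_e=\sigma_ez+s_{e+1}^p,\qquad g=\xi_e-s_e^{p^e},\qquad
\xi_e:=x_1x_2-\sum_{2\le n<e}\sigma_nz^{p^n}\in k_0\setminus k_0^p .
\]
Thus $k_0[s_e]$ is a polynomial ring in which $g$ is irreducible. Both maximal ideals of $O$ contract to $gk_0[s_e]$. Hence $k_0[s_e]_{(g)}$ is a DVR contained in $O$, with uniformizer $g$.

By Lemma~\ref{lem:lift}, there are lifts $\tilde s_e\in B$ with $\tilde s_e=\sigma_ez+\tilde s_{e+1}^{\,p}$. Localize $\Lambda[X]$ at the preimage of $(\xi_e-X^{p^e})\subseteq k_0[X]$, and map it to $B$ by $X\mapsto\tilde s_e$. The images satisfy (A1) and (A2) and increase with $e$. Let $V_0$ be their union. It is countable, and $\overline{V_0}=\bigcup_ek_0[s_e]_{(g)}$.

The recursion for $s_e$ shows that $\Omega_{k_0}\otimes\overline{V_0}\to\Omega_{\overline{V_0}}$ is surjective. By (G3) and the separability of $K/k_0$, the map
\[
\Omega_{\overline{V_0}}\otimes\kappa(\PP)\to\Omega_O\otimes\kappa(\PP)
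\]
is therefore injective for every prime $\PP$ of $O$. For $\PP=0$ this is (A3). For $\PP=Q_iO$, divide both sides by the line spanned by $dg$. The result is an injection $\Omega_{F_{V_0}}\otimes E_i\to\Omega_{E_i}$, which again is (A3). So $V_0$ is admissible.

\step{Step 6: conclusion.}
Apply Proposition~\ref{prop:construction} to either frame, and let $A$ be the resulting ring. Every associated prime of $T$ other than $P$ meets $U$. Every associated prime of $A$ is contracted from one of $T$. Hence $A/\p$ is complete for every $\p\in\Ass A$ other than $\p_0=P\cap A$.

We have $\Phi(\p_0)=K$. The map $A_{\p_0}\to T_P$ is flat with $\p_0T_P=PT_P$, so $A_{\p_0}$ is Gorenstein and has the same embedding dimension as $T_P$. By Theorem~\ref{thm:criterion}(1), $A$ is weakly quasi-complete. It is not complete, because $A/\p_1$ is not. For every minimal prime $\p$ the completion of $A/\p$ is a domain, so $A$ is universally catenary. Its formal fibers are geometrically regular, so $A$ is excellent.

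For the frame with two primes, $\Phi(\p_1)=E_1\times E_2$ is not a field. So $A$ is not quasi-complete. For the frame with one prime, $\p_0$ is the only prime with a noncomplete quotient. By Theorem~\ref{thm:criterion}(2), $A$ is then quasi-complete if and only if $PT_P$ is principal.

Using two primes when $\dim T/P\ge2$, and one prime when $\dim T/P=1$, proves (c)$\Rightarrow$(b). The frame with one prime also proves the last assertions, since an Artinian local ring with principal maximal ideal is Gorenstein.
\end{proof}

\subsection{Solution to Question~\ref{q:excellent}}

Together with Loepp's theorem, the next result describes the completions of all excellent local domains.

\begin{theorem}\label{thm:excellent}
A complete local ring $T$ of prime characteristic $p$ is the completion of an excellent local domain if and only if it is reduced and equidimensional.
\end{theorem}

\begin{proof}
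The completion of an excellent local domain is reduced, because the formal fibers are. It is equidimensional, because the domain is universally catenary.

Conversely, let $T$ be reduced and equidimensional. If $\dim T=0$, then $T$ is a field and there is nothing to prove. Otherwise let $Q_1,\dots,Q_r$ be the minimal primes of $T$, so that $T\subseteq B=O=\prod_iE_i$. Put $g=0$.

If $[k:k^p]=\infty$, take $\Lambda=\mathbf F_p$. If $[k:k^p]<\infty$, then every $E_i$ is finite over a copy of $k((x_1,\dots,x_d))$, where $d=\dim T$. So the fields $E_i$ have finite $p$-bases of the same size. Choose a tuple $b$ in $O$ that projects to a $p$-basis of each $E_i$. After multiplying by the $p$-th power of an element of $U$, we may assume that $b$ lies in $T$. A $p$-basis is algebraically independent over $\mathbf F_p$, so $\Lambda=\mathbf F_p(b)$ is a subfield of $O$. Each $E_i$ is separable over it.

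In both cases we have a frame in which $V_0=\Lambda$ is admissible. Proposition~\ref{prop:construction} gives a Noetherian local ring $A$ with completion $T$ and geometrically regular formal fibers. Here $\p_0=0$, so $A$ is a domain. It is universally catenary because $T$ is equidimensional. Hence $A$ is excellent.
\end{proof}

\end{document}
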